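\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rc}{\check R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\allowdisplaybreaks

\title{Dynamical $R$ Matrices of Twisted and Exceptional\\
Elliptic Quantum Groups and Elliptic Face Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute in closed form the universal dynamical $R$ matrix of the elliptic
quantum group $\mathcal B_{q,\la}(\g)$ in the vector representation for
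$\g=A^{(2)}_{2n},A^{(2)}_{2n-1}$, and in the representations of dimension
$7,27,56$ for $\g=G_2^{(1)},E_6^{(1)},E_7^{(1)}$. In the twisted cases we obtain
Kuniba's face weights. For $G_2^{(1)}$ we prove that quasi-periodicity,
inversion and crossing symmetry determine the face weights up to gauge, which
identifies the result with the solution of Kuniba and Suzuki. These are the
three cases of a conjecture of Konno. For $E_6^{(1)}$ and $E_7^{(1)}$ we obtain
explicit elliptic solutions of the face type Yang--Baxter equation.
\end{abstract}

\section{Introduction}

Elliptic solutions of the face type Yang--Baxter equation (YBE) attached to an
affine Lie algebra $\g$ come from two sources.
\begin{itemize}
\item[1)] Explicit theta function weights were found by Jimbo--Miwa--Okado
\cite{JMO} for $A_n^{(1)},B_n^{(1)},C_n^{(1)},D_n^{(1)}$, by Kuniba \cite{Ku}
for $A^{(2)}_{2n},A^{(2)}_{2n-1}$, and by Kuniba--Suzuki \cite{KS} for
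$G_2^{(1)}$.
\item[2)] For every $\g$ one has the connection matrices of the $q$-KZ equation
\cite{FR}, and the representations of the universal dynamical $R$ matrix
$\cR(\la)$ of $\mathcal B_{q,\la}(\g)$ \cite{JKOS}. Konno showed that these
agree \cite[Theorem 4.1]{Ko}.
\end{itemize}
The second source is general, but it yields infinite products of matrices. It was
matched with the first for $A_n^{(1)}$ (see \cite{Mo}), for $A_2^{(2)}$
\cite{KK}, and for the four untwisted classical series in
\cite[Theorem 5.6]{Ko}. Konno conjectured the same for the solutions of Kuniba
and of Kuniba--Suzuki \cite[Conjecture 5.7]{Ko}. We know of no proof of this
conjecture. For simply laced $\g$, elliptic stable envelopes give a geometric
construction of dynamical $R$ matrices \cite{AO}, and the trigonometric matrices
of exceptional type are known explicitly (see \cite{DM}). We are not aware,
however, of closed elliptic weights of type $E$.

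We prove the following statements, each up to a scalar factor and a gauge
transformation.
\begin{itemize}
\item[i)] For $A^{(2)}_{2n}$ and $A^{(2)}_{2n-1}$, the vector representation of
$\cR(\la)$ is Kuniba's solution (Theorem \ref{vec}). The proof also covers
$B_n^{(1)},C_n^{(1)},D_n^{(1)}$.
\item[ii)] For $G_2^{(1)}$ there is exactly one system of face weights with the
standard quasi-periodicity, inversion relation and crossing symmetry. We give
it explicitly, and it is the $7$-dimensional representation of $\cR(\la)$
(Theorem \ref{G2}, Corollary \ref{G2cor}).
\item[iii)] For $E_6^{(1)}$ and $E_7^{(1)}$, the minuscule representation of
$\cR(\la)$ is given by the closed formulas of Theorem \ref{E}.
\end{itemize}
Statements i) and ii) cover the three cases of Konno's conjecture. The solution
of \cite{KS} enters only through the properties named in ii); see the Remark in
Section 5. Statement iii) goes beyond the conjecture. By \cite[Theorem 4.1]{Ko},
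our formulas also give the connection matrices of the corresponding $q$-KZ
equations.

In \cite{Ko} the $2\times2$ blocks of the difference equation for the twistor are
solved by basic hypergeometric series, and the other weights are recovered from
the YBE and crossing symmetry. We solve no block of that equation. It shows that
each weight is a theta function of order two or three in the spectral parameter,
so that two or three values determine it. We compute these values at points where
the $R$ matrix degenerates. Such interpolation is already visible in the formulas
of \cite{JMO}. Ellipticity and crossing symmetry of connection matrices go back to
\cite{FR,DJO}; we prove the precise forms that we need.

Section 2 sets up the face weights and Section 3 their symmetries. Sections 4, 5
and 6 prove i), ii) and iii). The proof of reflection symmetry is in the
Appendix.

\section{Elliptic quantum groups and face weights}

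\subsection{Theta functions}

Let $q=e^{\pi i/L}$ be transcendental, $q^u=e^{\pi iu/L}$ and $p=q^{2r}$. Put
\[
\theta(z;p)=\prod_{k\ge0}(1-zp^k)(1-p^{k+1}/z),\qquad [u]=q^{-u}\theta(q^{2u};p).
\]
Thus $[u]$ is a constant multiple of $\vartheta_1(\pi u/L)$. We call the elements
of $\Z L+\Z r$ \emph{periods}. We assume that $|p|$ is small and that no nonzero
integer is a period.

An entire function has \emph{order $\ell$ and zero sum $\sigma$} if it transforms
under $u\mapsto u+L$ and $u\mapsto u+r$ like $[u]^{\ell-1}[u-\sigma]$. Unless it
vanishes identically, it has $\ell$ zeros modulo periods, with sum $\sigma$. It is
therefore determined by its values at $\ell$ distinct points whose sum is not
$\sigma$ modulo periods.

\subsection{The representations}

We use the conventions of \cite[Section 2]{Ko} for $U_q(\g)$, its subalgebra
$U_q'$, the universal $R$ matrix $\cR=q^{-T}\cR_0$ and the evaluation modules
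$V_z$. The classical part $\bar\g$ is $B_n$ for $A^{(2)}_{2n}$ $(n\ge1)$ and $C_n$
for $A^{(2)}_{2n-1}$ $(n\ge2)$.

Let $V$ be one of the fundamental modules below. Let $\omega$ be its highest
weight, $\Omega$ its set of weights and $\{v_\mu\}_{\mu\in\Omega}$ a weight basis;
all weights have multiplicity one. Write $|\mu|^2=(\mu|\mu)$. Let
$\Rc(z_1/z_2):V_{z_1}\otimes V_{z_2}\to V_{z_2}\otimes V_{z_1}$ be the intertwiner
fixing $v_\omega\otimes v_\omega$. Set
$\langle k\rangle=(z-q^{2k})/(1-q^{2k}z)$, and let $P_m$ be the projector onto the
$m$-dimensional $U_q(\bar\g)$-summand of $V\otimes V$. We normalize the inner
product as follows, and quote $\Rc(z)$ from \cite{Ji,Ku,DM}:
\begin{equation}\label{table}
\begin{array}{l|c|l}
V&|\omega|^2&\Rc(z)\\ \hline
\text{vector}&1&P'+\langle1\rangle P''+\langle1\rangle^{\iota}\langle-\eta\rangle P_1\\
G_2^{(1)},\ 7&2&P_{27}+\langle1\rangle P_{14}+\langle4\rangle P_7+\langle1\rangle\langle6\rangle P_1\\
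E_6^{(1)},\ 27&4/3&P_{351'}+\langle1\rangle P_{351}+\langle1\rangle\langle4\rangle P_{27}\\
E_7^{(1)},\ 56&3/2&P_{1463}+\langle1\rangle P_{1539}+\langle1\rangle\langle5\rangle P_{133}
+\langle1\rangle\langle5\rangle\langle9\rangle P_1
\end{array}
\end{equation}
In the first row $P',P''$ project onto the two nontrivial summands and
$\iota\in\{0,1\}$. The value of $\eta$ is given in the next table, with data
$\varsigma,h$ used in Section 4.
\begin{equation}\label{table2}
\begin{array}{c|ccccc}
&B_n^{(1)}&C_n^{(1)}&D_n^{(1)}&A_{2n}^{(2)}&A_{2n-1}^{(2)}\\ \hline
\eta&\frac12-n&-1-n&1-n&\frac{L-1}2-n&\frac L2-n\\
\varsigma&1&-1&1&1&-1\\
h(y)&[y]&[2y]&1&[y]\,\theta(pq^{4y};p^2)&q^{-2y}\theta(q^{4y};p^2)
\end{array}
\end{equation}
With $z=q^{2u}$, the poles $u_1,\dots,u_\ell$ of $\Rc$ in the four rows of
\eqref{table} are $(-1,\eta)$, $(-1,-4,-6)$, $(-1,-4)$ and $(-1,-5,-9)$. In all
cases put
\[
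\eta=u_\ell,\qquad \phi(u)=\prod_k\frac{[u-u_k]}{[-u_k]},\qquad
\sigma_0=|\omega|^2+\sum_ku_k .
\]
Except for $E_6^{(1)}$ we have $2\sigma_0=\ell\eta$. Since $\cR_0$ is unipotent at
$z=0$,
\begin{equation}\label{R0}
\text{the coefficient of $v_\nu\otimes v_\mu$ in $\Rc(0)\,v_\mu\otimes v_\nu$ is }
q^{|\omega|^2-(\mu|\nu)}.
\end{equation}

\subsection{The twistor}

Let $a$ be the classical part of $\la-\rho$. Put $x_i=q^{2(\la-\rho|\al_i)}$ for
$0\le i\le n$, and $x^\beta=\prod x_i^{m_i}$ for $\beta=\sum m_i\al_i$. Then
$p=x^\delta$. Let $\cO$ be the ring of convergent power series in the $x_i$. The
shift $a\mapsto a+\mu$ multiplies $x^\beta$ by $q^{2(\beta|\mu)}$. Hence
\begin{equation}\label{inv}
\text{an element of $\cO$ invariant under a spanning set of shifts depends only on $p$.}
\end{equation}

Let $D$ act on vectors of weight $\mu$ by $q^{|a+\mu|^2-|a|^2}$, and let
$D_1=D\otimes1$, $D_2=1\otimes D$. On a product $U_z\otimes U'$ of finite
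dimensional modules the twistor of \cite{JKOS} is
\begin{equation}\label{prod}
F(z,a)=\cdots F_3F_2F_1,\qquad F_k=D_1^k\,\cR_0(p^kz)^{-1}D_1^{-k}.
\end{equation}
It is a formal power series in $x$, and $\cR(\la)=F^{(21)}\cR F^{-1}$. By
\cite{JKOS} it satisfies $(\epsilon\otimes\id)F=(\id\otimes\epsilon)F=1$ and
\[
F^{(12)}(a)\,(\Delta\otimes\id)F(a)=F^{(23)}(a+h^{(1)})\,(\id\otimes\Delta)F(a).
\]
So iterating $F$ on $U=U_1\otimes\dots\otimes U_k$ gives an operator $F_U(a)$
independent of the bracketing. For a $U_q'$-homomorphism $\psi:U\to U'$ between
such products, define its \emph{twist} $\psi_a=F_{U'}(a)\psi F_U(a)^{-1}$. Then
(cf.\ \cite{EV})
\begin{equation}\label{functor}
(\psi\psi')_a=\psi_a\psi'_a,\qquad(\psi\otimes1)_a=\psi_a\otimes1,\qquad
(1\otimes\psi)_a=1\otimes\psi_{a+h^{(1)}} .
\end{equation}
We read $v_{\mu}\otimes v_{\nu}\otimes\cdots$ as the path
$a\to a+\mu\to a+\mu+\nu\to\cdots$. By \eqref{functor}, an identity between
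homomorphisms gives the same identity between their twists, each taken at the
height where its piece of the path begins.

If $U,U'$ are simple, $\cR_0(z)$ is a scalar power series times a rational matrix
$\bar R_0(z)$ fixing the product of the highest weight vectors \cite{FR}. Let
$\bar F$ be the product \eqref{prod} formed with $\bar R_0$. The scalar $F/\bar F$
depends only on $z$ and $p$. It is invariant under shifts, and we discard it.

\begin{lem}\label{conv}
For fixed $z$ the entries of $\bar F$ lie in $\cO$, and $\bar F=1$ at $x=0$. For
fixed $p$, $\bar F$ is meromorphic in $(z,a)$ and
\begin{equation}\label{diff}
\bar F(pz,a)=D_1^{-1}\bar F(z,a)D_1\bar R_0(pz).
\end{equation}
For generic $a$ it is holomorphic and invertible on $|z|\le|p|^{-1/2}$.
\end{lem}

\begin{proof}
Take an entry of $\bar R_0(z)^{-1}-1$ raising the weight of the first factor by
$\bar\beta$. It is $O(z^m)$, where $m$ is minimal with
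$\beta=\bar\beta+m\delta\in Q_+\setminus\{0\}$. The corresponding entry of the
$k$-th factor minus $1$ is $O(K^k|x^\beta|^k)$ for a constant $K$. This proves the
first claim, and \eqref{diff} is immediate.

The matrix $\bar F(0,a)$ is unipotent, and \eqref{diff} determines it and all
higher Taylor coefficients in $z$ as rational functions of $x$. Away from their
poles the series converges locally uniformly near $z=0$, because \eqref{diff} is
regular there. Equation \eqref{diff} then continues $\bar F^{\pm1}$
meromorphically, and holomorphically to any disc on which the matrices
$\bar R_0(p^kz)^{\pm1}$, $k\ge1$, have no poles.
\end{proof}

\subsection{Face weights}

Let $P$ be the flip. Up to a scalar, $P\cR(\la)$ acts on $V_z\otimes V$ as
\[
C(z,a)=\bar F(z^{-1},a)\,\Rc(z)\,\bar F(z,a)^{-1}.
\]
A \emph{face} is a quadruple $(a,b,c,d)$ with $b-a,\,c-b,\,d-a,\,c-d\in\Omega$.
Its weight $W(a,b,c,d|u)$ is the entry of $\phi(u)C(q^{2u},a)$ taking the path
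$a\to b\to c$ to the path $a\to d\to c$. For fixed $a,c$ these entries form a
matrix $W(u)$, called a \emph{block}. The block $c=a$ is the \emph{zero block}. By
\eqref{functor}, $W$ satisfies the face type YBE. A \emph{gauge transformation}
multiplies $W(a,b,c,d|u)$ by $f(a,d)f(d,c)/(f(a,b)f(b,c))$, where $f$ is nonzero
and independent of $u$. Put
\[
\chi=\chi(a,b,c,d)=\tfrac12\left(|b|^2+|d|^2-|a|^2-|c|^2\right).
\]

\begin{prop}\label{basic}
The weights have the following properties.
\begin{itemize}
\item[{\rm(W1)}] $W(a,b,c,d|u)$ has order $\ell$ and zero sum $\chi+\sigma_0$.
\item[{\rm(W2)}] $W(0)=1$ and $W(u)W(-u)=\phi(u)\phi(-u)$.
\end{itemize}
On each block, $C$ has the same poles as $\Rc$ modulo $p^\Z$. They are simple, and
the residues have the same ranks as those of $\Rc$. At $x=0$ we have $C=\Rc$.
\end{prop}

\begin{proof}
We have $\bar R_0=q^{T-|\omega|^2}P\Rc$, where $T$ acts on $v_\mu\otimes v_\nu$ by
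$(\mu|\nu)$. From \eqref{diff} and $\Rc(z)\Rc(1/z)=1$,
\begin{align*}
\Rc(pz)\bar F(pz)^{-1}&=Pq^{|\omega|^2-T}D_1^{-1}\bar F(z)^{-1}D_1,\\
\bar F(1/pz)&=D_1\bar F(1/z)\Rc(z)Pq^{|\omega|^2-T}D_1^{-1}.
\end{align*}
On a block, $D_1D_2q^{2T}$ is the scalar $q^{|c|^2-|a|^2}$. Multiplying the two
equations gives $C(pz)=q^{2|\omega|^2+|a|^2-|c|^2}D_1C(z)D_1$. So $z\mapsto pz$
multiplies each entry of $C$ by $q^{2(\chi+|\omega|^2)}$. All the claims now follow
from Lemma \ref{conv}, applied on the annulus $|p|^{1/2}\le|z|\le|p|^{-1/2}$, and
from \eqref{table}.
\end{proof}

\section{Symmetries of the face weights}

\subsection{Crossing symmetry}

\begin{prop}\label{crossing}
Except for $E_6^{(1)}$, the following holds.
\begin{itemize}
\item[{\rm(W3)}] There are nonzero $\pi(a,b)$ and a constant $\kappa$, all
independent of $u$, such that
\[
W(a,b,c,d|u)\,\pi(d,c)=\kappa\,W(b,c,d,a|\eta-u)\,\pi(a,b).
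\]
\end{itemize}
Each $\pi(a,a+\mu)$ is a unit of $\cO$ and is meromorphic in $a$.
\end{prop}

\begin{proof}
By \eqref{table}, the residue of $\Rc$ at $z_1/z_2=q^{2\eta}$ factors through a
nonzero homomorphism $\pi:V_{z_1}\otimes V_{z_2}\to\C$. Hence
\[
\mathrm{Hom}(V_{z_1}\otimes V_w\otimes V_{z_2},V_w)\cong
\mathrm{Hom}(V_{z_1}\otimes V_w,V_w\otimes V_{z_1}),
\]
which is one dimensional for generic $w$. So
$(1\otimes\pi)(\Rc(z_1/w)\otimes1)$ is proportional to
$(\pi\otimes1)(1\otimes\Rc(w/z_2))$.

Let $\pi(a,b)$ be the value of the twist of $\pi$ on $a\to b\to a$. Twist the
proportionality and apply it to $a\to b\to c\to d$. This gives (W3) with a
meromorphic factor $\kappa(u)$ depending only on $u$ and $p$. Rotating a face
changes the sign of $\chi$, and $2\sigma_0=\ell\eta$. So $\kappa(u)$ is elliptic by
(W1). The entries of $W$ have no common zero by Proposition \ref{basic}, so
$\kappa(u)$ is entire, hence constant.
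\end{proof}

A gauge transformation preserves (W1)--(W3). It divides $\pi(a,b)$ by
$f(a,b)f(b,a)$, and leaves unchanged the quantities
\[
g(a,b)=\pi(a,b)/\pi(b,a),\qquad \Pi(a,b,c,d|u)=W(a,b,c,d|u)\,W(a,d,c,b|u).
\]
For any system satisfying (W2) and (W3) we have
\begin{gather}
\kappa^2=1,\qquad W(a,b,c,b|u)=W(c,b,a,b|u),\qquad
W(a,b,c,d|\eta)=0\quad(c\ne a),\label{c1}\\
W(a,b,a,d|u)=E(b,d)\,W(b,a,d,a|\eta-u),\qquad
E(b,d)=\kappa\,\pi(a,b)/\pi(d,a),\label{c2}\\
\Pi(a,b,c,d|u)=g(a,b)\,g(c,d)\,\Pi(b,c,d,a|\eta-u).\label{c3}
\end{gather}
Indeed, applying (W3) twice with $d=b$ and using $W(0)=1$ gives the first two
relations. The third relation and \eqref{c2} are special cases of (W3). For
\eqref{c3}, apply (W3) to $(a,b,c,d)$ at $u$ and to $(b,a,d,c)$ at $\eta-u$. In
particular, the zero block of $W(\eta)$ is the rank one matrix $E$, with diagonal
entries $\kappa g(a,b)$.

\subsection{Reflection symmetry and the small blocks}

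\begin{prop}\label{refl}
After a gauge transformation by units $f(a,a+\mu)\in\cO$, we have
$W(a,b,c,d|u)=W(a,d,c,b|u)$.
\end{prop}

The proof is in the Appendix. We call this the \emph{symmetric gauge}. At $x=0$ it
only rescales the basis $v_\mu$, so \eqref{R0} remains valid.

A $1\times1$ block on which $W/\phi$ has no pole equals $\phi(u)$. For the next
case put $\beta(s)^2=[s+1][s-1]/[s]^2$.

\begin{lem}\label{two}
Let $W$ satisfy {\rm(W1), (W2)}. Consider a $2\times2$ block, with paths through
$b=a+\mu$ and $d=a+\nu$, on which $W/\phi$ has poles only at $u\equiv-1$. With
$s=(a|\mu-\nu)+\frac12(|\mu|^2-|\nu|^2)$,
\[
W(a,b,c,b|u)=\phi(u)\frac{[1][s-u]}{[1+u][s]},\qquad
\Pi(a,b,c,d|u)=\left(\phi(u)\frac{[u]}{[1+u]}\right)^2\beta(s)^2 .
\]
\end{lem}

\begin{proof}
In such a block $(\mu|\nu)=|\omega|^2-1$. So the entries of $[1+u]W/\phi$ have order
one, with zero sums $\pm s$ on the diagonal and $0$ off it. Then $W(0)=1$ gives the
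first formula. The inversion relation for $[1+u]W/\phi$ at $u=1$ gives the second.
\end{proof}

By \eqref{table} this applies to every $2\times2$ block of $C$. In the symmetric
gauge the off-diagonal entry is $\phi(u)\beta(s)[u]/[1+u]$, and \eqref{R0} shows
that $\beta(s)$ is the square root equal to $1$ at $x=0$.

\section{Vector representations}

\subsection{Kuniba's solutions}

Here $\Omega$ consists of $\pm\ve_1,\dots,\pm\ve_n$, with the $\ve_i$ orthonormal,
together with $0$ when $\bar\g=B_n$. Put $a_\mu=(a|\mu)$ for $\mu\ne0$, and
$a_0=-\frac12$. With the data \eqref{table2} set
\[
G_{a0}=1,\qquad G_{a\mu}=\varsigma\,\frac{h(a_\mu+1)}{h(a_\mu)}
\prod_{\nu\ne0,\pm\mu}\frac{[a_\mu+a_\nu+1]}{[a_\mu+a_\nu]}\quad(\mu\ne0).
\]
These are units of $\cO$. Choose square roots with $G_{a0}^{1/2}=1$ and
$G_{a\mu}^{1/2}G_{a,-\mu}^{1/2}=1$ at $x=0$.

We quote the solutions of \cite{JMO,Ku} in the form given in
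\cite[Section 3]{BFKZ}. Their $1\times1$ and $2\times2$ blocks are the symmetric
ones found in Section 3.2. With $y_{\mu\nu}=a_\mu+a_\nu+1$, their zero block is
\begin{gather}
W(a,a+\mu,a,a+\nu|u)=\delta_{\mu\nu}\frac{[\eta-u][y_{\mu\nu}-u]}{[\eta][y_{\mu\nu}]}
+\frac{[u][y_{\mu\nu}+\eta-u]}{[\eta][y_{\mu\nu}]}\,e_\mu e_\nu
\quad((\mu,\nu)\ne(0,0)),\label{K1}\\
W(a,a,a,a|u)=\frac{[\eta+u][2\eta-u]}{[\eta][2\eta]}
-\frac{[u][\eta-u]}{[\eta][2\eta]}\sum_{\nu\ne0}\frac{[y_{0\nu}+2\eta]}{[y_{0\nu}]}\,e_\nu^2,
\label{K2}
\end{gather}
where $e_\mu=G_{a\mu}^{1/2}$. We also quote the fact that $e_\nu^2=G_{a\nu}$ solves
\begin{equation}\label{sys}
\sum_{\nu\in\Omega}\frac{[y_{\mu\nu}+2\eta]}{[y_{\mu\nu}]}\,e_\nu^2
=\frac{[2\eta][y_{\mu\mu}+\eta]}{[\eta][y_{\mu\mu}]}\qquad(\mu\ne0).
\end{equation}
This is the equality, at $u=-\eta$, of the two expressions for the diagonal weights
displayed in \cite[Section 3]{BFKZ}.

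\subsection{The zero block}

\begin{lem}\label{zero}
Let $a$ be generic, and let $A(u)$ be a symmetric $\Omega\times\Omega$ matrix whose
entries have order two and zero sums $y_{\mu\nu}+\eta$. Suppose that $A$ satisfies
{\rm(W2)} and that $A(\eta)=(e_\mu e_\nu)$, with $e_0^2=1$ if $0\in\Omega$. Then $A$
is given by \eqref{K1}, \eqref{K2}, and \eqref{sys} holds. Except for
$A^{(2)}_{2n-1}$, it follows that $e_\mu^2=G_{a\mu}$.
\end{lem}

\begin{proof}
Interpolation at $u=0,\eta$ gives \eqref{K1}. Suppose $e_\mu=0$ for some $\mu\ne0$.
Then row $\mu$ has only its diagonal entry, and (W2) at $u=1$ gives
$[y_{\mu\mu}+1][y_{\mu\mu}-1]=0$, which is false. So all $e_\mu$ are nonzero. By
(W2), $A(-\eta)e=0$. The rows $\mu\ne0$ of this equation are \eqref{sys}. The row
$\mu=0$ gives $A_{00}(-\eta)$, and interpolation at $u=0,-\eta$ gives \eqref{K2}.

Regard \eqref{sys} as a linear system for the $2n$ unknowns $e_\nu^2$, $\nu\ne0$.
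Frobenius' formula
\begin{equation}\label{frob}
\det\left(\frac{[v_i+w_j+t]}{[v_i+w_j]}\right)_{i,j=1}^m
=[t]^{m-1}\Big[t+\sum_i(v_i+w_i)\Big]
\frac{\prod_{i<j}[v_i-v_j][w_i-w_j]}{\prod_{i,j}[v_i+w_j]}
\end{equation}
shows that it is nondegenerate unless $[2\eta+2n]=0$. By \eqref{table2}, this
happens only for $A^{(2)}_{2n-1}$.
\end{proof}

\begin{thm}\label{vec}
For $\g=A^{(2)}_{2n},A^{(2)}_{2n-1}$, the weights $W$ of $\cR(\la)$ in the vector
representation are gauge equivalent to Kuniba's solution. For
$B_n^{(1)},C_n^{(1)},D_n^{(1)}$ they are gauge equivalent to that of
Jimbo--Miwa--Okado.
\end{thm}

\begin{proof}
Use the symmetric gauge. Only the zero block remains to be computed.

Apply (W3) to a face $(a,a+\mu,a+\mu+\nu,a+\nu)$ with $\mu\ne\pm\nu$. This face and
its rotation are both off-diagonal in $2\times2$ blocks. At $x=0$ the two weights
agree and $\pi(a,b)=\pi(d,c)$, so $\kappa=1$. By \eqref{c2}, Lemma \ref{zero} applies
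to the zero block, with $e_\mu^2=g(a,a+\mu)\in\cO$.

We claim that $e_\mu^2=G_{a\mu}$ holds also for $A^{(2)}_{2n-1}$. In this case
\eqref{sys} has corank one, by \eqref{frob} applied to a principal minor. The
function
\[
\frac{[v+a_\mu+1+2\eta]}{[v+a_\mu+1]}\prod_{\nu}\frac{[v+a_\nu+1]}{[v+a_\nu]}
\]
is elliptic in $v$, because $2\eta+2n=L$. Its residues sum to zero, so the kernel of
\eqref{sys} is spanned by the vector with components
$\prod_{\nu\ne-\mu}[a_\mu+a_\nu+1]/[a_\mu+a_\nu]$. Hence, for some function $k(a)$,
\begin{equation}\label{ker}
\frac{g(a,a+\mu)}{G_{a\mu}}=1+k(a)\,\frac{[2a_\mu+1]\,h(a_\mu)}{[2a_\mu]\,h(a_\mu+1)}
\qquad\text{for all }\mu .
\end{equation}
For $\nu\ne\pm\mu$, equation \eqref{c3} and Lemma \ref{two} give
\[
\frac{g(a,a+\mu)}{g(a+\nu,a+\nu+\mu)}=\frac{\beta(a_\mu-a_\nu)^2}{\beta(a_\mu+a_\nu+1)^2}
=\frac{G_{a\mu}}{G_{a+\nu,\mu}} .
\]
As $n\ge2$, it follows that $k(a+\nu)=k(a)$ for every $\nu\in\Omega$. For
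$\mu=\ve_n$ the coefficient of $k$ in \eqref{ker} is a unit of $\cO$. So $k\in\cO$,
and $k$ is a series in $p$ by \eqref{inv}.

Now take $\mu=\ve_1$. Since $\delta=\al_0+\ve_1+\ve_2$, we have
$pq^{-4a_\mu}=x_0/x_1$, and the coefficient of $k$ is a unit times
$(x_1-q^{-2}x_0)/(x_1-x_0)$. The left side of \eqref{ker} lies in $\cO$, so
$x_1-x_0$ divides $k$. But a nonzero series in $p$ is a monomial times a unit. Hence
$k=0$, as claimed.

In all five types we now have $e_\mu=s_\mu G_{a\mu}^{1/2}$ with constant signs
$s_\mu$. We may assume $s_0=1$ when $0\in\Omega$. By \eqref{K1}, the entry of $C$
from $v_\mu\otimes v_{-\mu}$ to $v_{-\mu}\otimes v_\mu$ equals $q^2s_\mu s_{-\mu}$ at
$x=0$, $z=0$. So $s_\mu=s_{-\mu}$ by \eqref{R0}. The gauge transformation with
$f(a,a+\ve_i)=s_{\ve_i}$, and $f=1$ on the other steps, removes these signs and does
not change the other blocks.
\end{proof}

\section{The seven dimensional representation of type $G_2^{(1)}$}

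\subsection{The face weights}

Here $\Omega=\Phi\cup\{0\}$, where $\Phi=\{\pm\ve_1,\pm\ve_2,\pm\ve_3\}$ is the set of
short roots, $|\ve_i|^2=2$ and $\ve_1+\ve_2+\ve_3=0$. We have $\ell=3$, $\eta=-6$ and
$\sigma_0=-9$. The heights range over a generic coset $\Lambda$ of the root lattice,
viewed as the vertex set of a triangulated plane. Write $a_\al=(a|\al)$. For
$\mu\in\Phi$ put
\begin{gather*}
G_a=\prod_{\al>0}[a_\al],\qquad \zeta_\mu=\frac{[a_\mu+1]}{[a_\mu-1]},\qquad
\xi_{\pm\ve_i}=\pm\left(\frac{(\zeta_{\ve_1}\zeta_{\ve_2}\zeta_{\ve_3})^{1/2}}{\zeta_{\ve_i}}\right)^{\pm1},\\
A_\mu=\frac{[a_\mu-2]}{[a_\mu]\,\xi_\mu},\qquad B_\mu=\frac{[a_\mu+2]\,\xi_\mu}{[a_\mu]},\qquad
\xi_0=A_\mu-B_\mu .
\end{gather*}
Directly from the definitions, $\xi_\mu\xi_{-\mu}=-1$, $A_{-\mu}=-B_\mu$, and
\begin{equation}\label{xi}
\begin{aligned}
&\xi_\mu\xi_\nu=\zeta_{-\mu-\nu},\quad \xi_{\mu+\nu}=-\xi_\mu/\zeta_\nu&&\text{if }(\mu|\nu)=-1,\\
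&\xi_\mu\xi_\nu=-1/(\zeta_\mu\zeta_\nu)&&\text{if }(\mu|\nu)=1 .
\end{aligned}
\end{equation}

\begin{lem}\label{ident}
The function $\xi_0$ does not depend on $\mu$. Moreover
\begin{equation}\label{three}
[v-1][w-1][v+w+1]+[v+1][w+1][v+w-1]=\frac{[2]}{[1]}[v][w][v+w].
\end{equation}
\end{lem}

\begin{proof}
Both sides of \eqref{three} have order two and zero sum $-w$ in $v$, and they agree at
$v=0,1$.

Clearly $A_\mu-B_\mu$ is invariant under $\mu\mapsto-\mu$. Let
$(v,w,t)=(a_{\ve_1},a_{\ve_2},a_{\ve_3})$. Up to a factor symmetric in $v,w,t$, the
function $A_{\ve_1}-B_{\ve_1}$ equals
\[
\big([v-2][v+1][w-1][t-1]-[v+2][v-1][w+1][t+1]\big)/[v].
\]
Fix $t$ and put $w=-v-t$. The numerator vanishes at $v=0$, so the quotient has order
two and zero sum $-t$. Such functions are spanned by the products $[v-k][v+t+k]$, so
they are invariant under $v\leftrightarrow w$. The same argument applies to
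$v\leftrightarrow t$.
\end{proof}

We define a symmetric function $\Gamma$ of three heights. It is zero unless all three
differences lie in $\Omega$. For $\mu\in\Omega$, and for a triangle $abc$ of
$\Lambda$, put
\[
\Gamma(a,a,a+\mu)=\xi_\mu(a)\,G_a^{-1/2},\qquad
\Gamma(a,b,c)=\Big(\frac{[2]}{[1]}\prod_{\al>0}\frac1{[m_\al]}\Big)^{1/2}.
\]
Here $m_\al$ is the median of $a_\al,b_\al,c_\al$, which differ by integers. The
square roots are chosen arbitrarily, once for each height or triangle. Define
\begin{multline}\label{Ga}
W(a,b,c,d|u)=\delta_{bd}\frac{[u+4][u+6][\chi+1-u]}{[4][6][\chi+1]}\\
+\frac{G_b^{1/2}G_d^{1/2}[u]}{[6][\chi+1]}
\left(\Gamma(a,b,c)\Gamma(a,d,c)\frac{[u+6][\chi-3-u]}{[4]}
-\delta_{ac}\frac{[u+4][\chi-5-u]}{[2]\,G_a}\right),
\end{multline}
unless $c-a$ is a long root and $b\ne d$. In that case define
\begin{equation}\label{Gb}
W(a,b,c,d|u)=-G_b^{1/2}G_d^{1/2}\,\Gamma(a,b,d)\Gamma(c,b,d)\,\frac{[u][u+4][u+6]}{[2][4][6]}.
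\end{equation}

\subsection{Uniqueness}

\begin{thm}\label{G2}
Every system of face weights on $\Lambda$ satisfying {\rm(W1)--(W3)} is gauge
equivalent to \eqref{Ga}, \eqref{Gb}.
\end{thm}

The YBE is not assumed, and neither $\pi$ nor $\kappa$ is prescribed.

\begin{proof}
\emph{Step 1: ranks.} Consider a block of size $m\in\{1,2,4,7\}$, with paths given by
pairs of steps $(\mu,\nu)$. By (W1), its determinant has order $3m$ and zero sum
$-9m-\sum(\mu|\nu)$. For $k=1,4,6$ let $n_k$ be the rank of $W(-k)$ on the block. The
zeros of $\phi(u)\phi(-u)$ are simple. So (W2) and the Smith normal form show that the
determinant vanishes to order $n_k$ at $u=k$, to order $m-n_k$ at $u=-k$, and nowhere
else. Comparing zero sums gives
\[
n_1+4n_4+6n_6=m-\tfrac12\textstyle\sum(\mu|\nu)=0,\ 1,\ 5,\ 13
\qquad\text{for }m=1,\ 2,\ 4,\ 7 .
\]
Hence the $1\times1$ blocks equal $\phi$, and Lemma \ref{two} applies to the
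$2\times2$ blocks. For $m=4$ we get $n_4=1$, since $n_1\le4$. For $m=7$ we have
$n_6=1$ by \eqref{c2}, and so $n_4\le1$.

\emph{Step 2: the diagonal entries at $u=-4$.} Put
\[
M_{\mu\nu}(u)=W(a+\mu,a,a+\nu,a|-6-u),\qquad Y(a,b,c)=-\frac{[6]}{[2]}\,W(a,b,c,b|-4).
\]
By \eqref{c1}, \eqref{c2} and Step 1, $M(-4)$ is symmetric of rank at most one. Write
$M_{\mu\nu}(-4)=\frac{[2]}{[6]}X_\mu X_\nu$. The known $1\times1$ and $2\times2$ blocks
give $X_\mu X_{-\mu}=-1$ for $\mu\in\Phi$, and $X_\mu X_\nu=\zeta_{-\mu-\nu}$ if
$(\mu|\nu)=-1$. These equations determine $(X_\mu)_{\mu\in\Phi}$ up to a common sign.
By \eqref{xi} we may take $X_\mu=\xi_\mu$ for $\mu\in\Phi$.

For $\mu\ne\nu$ we have $M_{\mu\nu}(0)=0$ and $M_{\mu\nu}(-6)=1$. Interpolating at
$0,-4,-6$ and evaluating at $-2$ gives
\[
Y(a+\mu,a,a+\nu)=\frac{[\chi-3]-X_\mu X_\nu[\chi-1]}{[\chi+1]},\qquad
\chi=\chi(a,a+\mu,a,a+\nu).
\]
If $(\mu|\nu)=1$, then $\chi=a_\mu+a_\nu+2$, and \eqref{xi}, \eqref{three} yield
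\[
Y(a+\mu,a,a+\nu)=\frac{[2]}{[1]}\,
\frac{[a_\mu][a_\nu][a_{\mu+\nu}]}{[a_\mu+1][a_\nu+1][a_{\mu+\nu}+3]} .
\]
For this triangle $m_\al=a_\al$ unless $\pm\al\in\{\mu,\nu,\mu+\nu\}$. Thus
\begin{equation}\label{Y}
Y(a,b,c)=G_b\,\Gamma(a,b,c)^2\qquad\text{for every triangle }abc.
\end{equation}
If $\nu=0$, then $\chi=a_\mu+1$. Putting $\tau_\mu(a)=Y(a,a,a+\mu)/\xi_\mu^2$, we get
\begin{equation}\label{X0}
X_0=A_\mu-\tau_\mu B_\mu\qquad(\mu\in\Phi).
\end{equation}

\emph{Step 3: two crossing relations.} Put $t(a,b)=g(a,b)G_a/G_b$. Let
$(\mu|\nu)=-1$, $\gamma=\mu+\nu$, and $b=a+\mu$, $c=a+\gamma$, $d=a+\nu$. Since
$n_4=1$, equation \eqref{c3} at $u=-4$ and Lemma \ref{two} give
\[
Y(a,b,c)\,Y(a,d,c)=g(a,b)\,g(c,d)\,\frac{[2]^2}{[1]^2}\,\beta(a_\gamma+1)^2 .
\]
For $\al\ne\pm\gamma$, the medians of the triangles $abc$ and $adc$ are $a_\al$ and
$c_\al$ in some order. For $\al=\gamma$ both are $a_\gamma+1$. So \eqref{Y} turns the
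last equation into $t(a,b)=t(d,c)$. The two possible $\nu$ generate the root lattice.
Hence $t(a,a+\mu)=t_\mu$ is constant on $\Lambda$, and $t_\mu t_{-\mu}=1$.

Next, a weight whose face has no two opposite vertices equal vanishes at $u=0$ and
$u=-6$. It is then a multiple of $[u][u+6][\chi-3-u]$, so
\begin{equation}\label{ratio}
[\chi-1]\,W(\,\cdot\,|-4)=[\chi+1]\,W(\,\cdot\,|-2).
\end{equation}
The faces $(a,b,c,a)$ and $(a,a,c,b)$ have $\chi=-a_\nu$. Thus \eqref{c3} at $u=-2$
gives
\[
\zeta_\nu^2\,Y(a,b,c)\,Y(a,a,c)=g(a,b)\,g(c,a)\,Y(b,c,a)\,Y(b,a,a).
\]
By \eqref{xi} and \eqref{Y}, this says $t_\gamma\tau_\gamma=t_\mu\tau_\mu$. So
$t_\mu\tau_\mu(a)$ is independent of $\mu\in\Phi$.

\emph{Step 4: $X_0$, $g$ and $\kappa$.} Equation \eqref{X0} for $\mu$ and $-\mu$ gives
\[
X_0(X_0-\xi_0)=(1-\tau_\mu\tau_{-\mu})\,\frac{[a_\mu-2][a_\mu+2]}{[a_\mu]^2}.
\]
By Step 3, $\tau_\mu\tau_{-\mu}$ is independent of $\mu$, while the last fraction is
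not. So both sides vanish. At each height, therefore, either $X_0=\xi_0$ and all
$\tau_\mu=1$, or $X_0=0$ and $\tau_\mu=A_\mu/B_\mu$.

Fix $\gamma,\mu$ as in Step 3, and let $y(a)=A_\gamma B_\mu/(B_\gamma A_\mu)$. The
ratio $\tau_\gamma/\tau_\mu$ is $1$ in the first case and $y(a)$ in the second, and it
is constant on $\Lambda$. As $\Lambda$ is generic, $1$, $y(a)$ and $y(a+\ve_1)$ are
distinct. So the first case holds at every height.

It follows that all $t_\mu$ equal one number $t$, with $t^2=1$. Four applications of
(W3) to the nonzero weight $W(a,b,c,a|u)$ give $g(a,b)g(b,c)g(c,a)=1$, that is,
$t^3=1$. Hence $g(a,b)=G_b/G_a$.

If $\kappa=1$, then $W(a,a,a,a|u)$ is even about $u=-3$. The even functions of this
order and zero sum form the one dimensional space spanned by $[u+3]^3\wp'(u+3)$. Since
$W(0)=1$, the value $W(a,a,a,a|-4)=[2]\xi_0^2/[6]$ would be independent of $a$, which
is false. So $\kappa=-1$.

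\emph{Step 5: the gauge.} By Step 4, a gauge transformation with $f(a,b)=f(b,a)$ makes
$\pi(a,b)=G_b^{1/2}/G_a^{1/2}$. For faces with $c-a\in\Omega$ define $o(a,b,c,d)$ by
\[
W(a,b,c,d|-4)=-\frac{[2]}{[6]}\,G_b^{1/2}G_d^{1/2}\,\Gamma(a,b,c)\Gamma(a,d,c)\;o(a,b,c,d).
\]
By \eqref{c2} and Steps 2 and 4, $o=1$ if $a=c$ or $b=d$. The rank one property then
gives
\begin{equation}\label{coc}
o(a,b,c,d)\,o(a,d,c,d')=o(a,b,c,d').
\end{equation}
We claim that $o(a,b,c,d)=o(b,c,d,a)$ if both diagonals $c-a$ and $d-b$ lie in $\Phi$.
By (W3) and \eqref{ratio}, this amounts to
\[
[\chi-1]\,\Gamma(a,b,c)\Gamma(a,d,c)=-[\chi+1]\,\Gamma(b,c,d)\Gamma(b,a,d).
\]
This identity is invariant under rotation of the face. Up to rotation the face is
$(a,a,c,c)$, or $(a,b,c,a)$ with $abc$ a triangle. In the first case $\chi=0$ and the
identity is trivial. In the second it is the relation $\xi_{\mu+\nu}=-\xi_\mu/\zeta_\nu$
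of \eqref{xi}.

For an edge $ac$ put $s(a,c)=o(a,a,c,c)$. Rotation and \eqref{coc} give
$s(a,c)=s(c,a)=s(a,c)^{-1}$. For a triangle $abc$ they give
\[
o(c,a,b,c)=o(a,b,c,c)=o(a,b,c,a)\,s(a,c).
\]
Going round the triangle, $s(a,c)s(c,b)s(b,a)=1$. The plane is simply connected, so
$s(a,c)=s_as_c$ for some signs $s_a$. The gauge transformation with $f(a,a)=s_a$, and
$f=1$ otherwise, preserves $\pi$ and makes $s=1$.

Now $o(a,b,c,a)$ is invariant under cyclic permutations of the triangle $abc$. It is
inverted when the orientation is reversed, because $o(a,c,b,a)=o(a,a,c,b)$. So it is a
$\C^\times$-valued $2$-cochain on the triangulated plane, hence a coboundary:
$o(a,b,c,a)=f(a,b)f(b,c)f(c,a)$ with $f(a,b)f(b,a)=1$. Put $f(a,a)=1$. This gauge
transformation preserves $\pi$ and $s$, and makes $o=1$ by \eqref{coc}.

Interpolation at $u=0,-4,-6$ now gives \eqref{Ga} for $c-a\in\Omega$. The other
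diagonal entries were found in Step 1. The remaining weights are multiples of
$[u][u+4][u+6]$, and (W3) at $u=-2$ gives \eqref{Gb}.
\end{proof}

Propositions \ref{basic} and \ref{crossing} now give the following.

\begin{cor}\label{G2cor}
For $\g=G_2^{(1)}$, the weights of $\cR(\la)$ in the $7$-dimensional representation are
gauge equivalent to \eqref{Ga}, \eqref{Gb}, and to every system satisfying
{\rm(W1)--(W3)}. In particular, every such system solves the face type YBE.
\end{cor}

\noindent\textbf{Remark.} Conditions (W1)--(W3) are the standard quasi-periodicity,
initial and inversion relations, and crossing symmetry of the $G_2^{(1)}$ face model of
\cite{KS}. See also \cite[Section 5]{BGLT} and \cite{BGR} for its crossing data. We take
these properties of the Kuniba--Suzuki weights as known, and Corollary \ref{G2cor} then
gives the $G_2^{(1)}$ case of Konno's conjecture. We have not rechecked the table of
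\cite{KS} or compared it with \eqref{Ga}, \eqref{Gb} entry by entry. Theorem \ref{G2}
and Corollary \ref{G2cor} themselves do not depend on \cite{KS}.

\section{Minuscule representations of types $E_6^{(1)}$ and $E_7^{(1)}$}

For a face put $\mu=b-a$, $\nu=c-b$, $\mu'=d-a$ and $s=(a|\mu'-\nu)$. Let $k=5$ for
$E_6$ and $k=6$ for $E_7$, and put $\eta'=1-k$. The blocks with $|\mu-\nu|^2=0,2,4$
have sizes $1,2,2k$. In the last case the first steps of the paths are
$\frac12(c-a)\pm\ve_i$, where $\ve_1,\dots,\ve_k$ are orthonormal and orthogonal to
$c-a$. For $E_7$ there is also the zero block, of size $56$. With $a_\al=(a|\al)$ put
\[
N(a,b,c)=\prod_{\al:\ a_\al=c_\al=b_\al-1}\frac{[b_\al]}{[a_\al]},\qquad
S(a,b,c,d)=\big(N(a,b,c)\,N(a,d,c)\big)^{1/2},
\]
where $\al$ runs over the roots of $\bar\g$. Each $N$ is a unit of $\cO$, so a square
root is specified by its constant term. We take $S=N$ if $b=d$. Otherwise we take the
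sign for which the weights below reduce at $x=0$ to $\phi\Rc$, written in a weight basis
where $\Rc$ is symmetric. For these trigonometric matrices see \cite{DM}.

\begin{thm}\label{E}
For $\g=E_6^{(1)},E_7^{(1)}$, the weights $W=W(a,b,c,d|u)$ of $\cR(\la)$ in the symmetric
gauge are as follows. For $c\ne a$,
\[
\frac{W}{\phi(u)}=
\begin{cases}
1&(\mu=\nu),\\[2pt]
\dfrac{[1][s-u]}{[1+u][s]}&(|\mu-\nu|^2=2,\ b=d),\\[10pt]
\dfrac{[u]}{[1+u]}\,S&(|\mu-\nu|^2=2,\ b\ne d),\\[10pt]
\dfrac{[1]}{[1+u][s+1]}\left(\delta_{bd}[s+1-u]+\dfrac{[u][s+1+\eta'-u]}{[\eta'-u]}\,S\right)
&(|\mu-\nu|^2=4).
\end{cases}
\]
In the zero block for $E_7^{(1)}$,
\begin{gather*}
W(a,b,a,d|u)=S(a,b,a,d)\,W(b,a,d,a|-9-u)\qquad(b\ne d),\\
W(a,b,a,b|u)=\frac{[9+u][9-u][\sigma-u]}{[9]^2[\sigma]}
+\frac{[u]\big([u-9][\sigma-9-u]\,N(a,b,a)+[u+9][\sigma+9-u]\,H\big)}{[9][18][\sigma]},
\end{gather*}
where $\sigma=2(a|\mu)-12$ and $H=-\sum_{d\ne b}N(a,d,a)\,W(b,a,d,a|-18)$. In particular,
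these weights solve the face type YBE.
\end{thm}

\begin{proof}
The first three cases were treated in Section 3.2. On a block of size $2k$, Proposition
\ref{basic} and \eqref{table} show that $C$ has poles only at $-1$ and $\eta'$, with a
residue of rank one at $\eta'$. Write $\mu=\frac12(c-a)+\ve$ and
$\mu'=\frac12(c-a)+\ve'$. Then $\chi+|\omega|^2=(a|\ve+\ve')+2=s+2$. Hence
\[
A(u)=\frac{[1+u][\eta'-u]}{[1][\eta']}\,C(q^{2u},a)
\]
satisfies the hypotheses of Lemma \ref{zero} for the type $D_k^{(1)}$. The roots
occurring in $N(a,b,c)$ are the $\ve\pm\ve_j$ with $\ve_j\perp\ve$. So the lemma gives
$e_\ve^2=N(a,b,c)$, and the fourth formula follows.

It remains to treat the zero block for $E_7^{(1)}$. Put $G_a=\prod_{\al>0}[a_\al]$, so
that $N(a,b,a)=G_b/G_a$, and put $t(a,b)=g(a,b)G_a/G_b$. Take a face with $a\ne c$ and
$b\ne d$. The vectors $c-a$, $d-b$ and $\al^*=\mu'-\nu$ are mutually orthogonal, and
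their square lengths add up to $6$. So $\al^*$ is zero or a root. The formulas already
proved give
\begin{equation}\label{PiE}
\frac{\Pi(a,b,c,d|u)}{\Pi(b,c,d,a|-9-u)}=\frac{N(a,b,c)N(a,d,c)}{N(b,c,d)N(b,a,d)}\times
\begin{cases}1&(\al^*=0),\\ [a_{\al^*}]^2/[b_{\al^*}]^2&(\al^*\ne0).\end{cases}
\end{equation}

Let $Z_\al=[b_\al][d_\al]/([a_\al][c_\al])$. The pair of roots $\pm\al$ contributes
$Z_\al^j$ to the ratio of the $N$'s, where $j$ counts how many of the equalities
$a_\al=c_\al$ and $b_\al=d_\al$ hold. Each step changes $a_\al$ by $0$ or $\pm1$. So if
$j=0$, then $\{b_\al,d_\al\}=\{a_\al,c_\al\}$ and $Z_\al=1$. If $j=2$, then either
$Z_\al=1$ or $(\al|\al^*)=\pm2$. The latter means $\al=\pm\al^*$, and then the last
factor of \eqref{PiE} is $Z_\al^{-1}$. Thus \eqref{PiE} equals $G_bG_d/(G_aG_c)$, and
\eqref{c3} gives $t(a,b)=t(d,c)$.

The faces with $\al^*=0$ show that $t(a,a+\mu)$ is invariant under the shifts by the $27$
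weights $\nu$ with $|\mu-\nu|^2=2$. These span, so by \eqref{inv} it is a function
$t_\mu$ of $p$. The faces with $\al^*\ne0$ give $t_\mu=t_{\mu-\al^*}$. Every pair of
weights differing by a root arises in this way, since the Weyl group is transitive on
such pairs. So $t_\mu=t$ is independent of $\mu$, and $t_\mu t_{-\mu}=1$ gives $t=\pm1$.

The diagonal entries of $E=W(-9)$ are therefore $\kappa t\,G_b/G_a$. At $x=0$ their sum
is $\kappa t\sum_\mu q^{-2(\bar\rho|\mu)}=\kappa t\dim_qV$. By \eqref{table}, the same
trace is $[10][14][18]/([1][5][9])$ at $p=0$, which is $\dim_qV$ by Weyl's formula. Hence
$\kappa t=1$. Since $E$ is symmetric of rank one, $E(b,d)=S(a,b,a,d)$.

Now \eqref{c2} gives the off-diagonal entries. The relation $W(9)E=0$ gives
$W(a,b,a,b|9)=H$. The diagonal entry has zero sum $\sigma$, and interpolation at
$u=0,-9,9$ completes the proof.
\end{proof}

Two problems remain open. We have found the connection matrices of all blocks of
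\eqref{diff}, but not a closed form for the solution of its zero block, which is also
asked for in \cite{Ko}. We have also not treated $D_{n+1}^{(2)}$, $F_4^{(1)}$,
$E_8^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$, where the first fundamental module has a
multiple zero weight.

\appendix
\section{Proof of Proposition \ref{refl}}

We combine a reversal of paths with duality.

Let $\varpi$ be the automorphism $e_i\leftrightarrow f_i$, $q^h\mapsto q^{-h}$ of
$U_q(\g)$. It reverses the coproduct, and $(\varpi\otimes\varpi)\cR_0^{(21)}=\cR_0$.
Write $U^\varpi$ for the pull-back of a module $U$. Consider the component of
$\cR_0^{-1}$ of weight $(\beta,-\beta)$, and its entry on $U\otimes U'$ from weights
$(\mu,\nu)$ to $(\mu+\bar\beta,\nu-\bar\beta)$. It equals the entry on
$U'^\varpi\otimes U^\varpi$ from $(-\nu,-\mu)$ to $(-\nu+\bar\beta,-\mu-\bar\beta)$.

Form the factor $F_k$ of \eqref{prod} at the height $a$ in the first case, and at
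$a+\mu+\nu$ in the second. The two entries get multiplied by $x^{k\beta}$ and by the
$k$-th powers of
\[
q^{|\mu+\bar\beta|^2-|\mu|^2}\qquad\text{and}\qquad
q^{2(\bar\beta|\mu+\nu)+|\bar\beta-\nu|^2-|\nu|^2},
\]
respectively. These are equal. So the twistor of $U\otimes U'$ on paths $a\to b\to c$
equals that of $U'^\varpi\otimes U^\varpi$ on the reversed paths $c\to b\to a$.

Let $\Rc^*:(V_{z_1})^*\otimes(V_{z_2})^*\to(V_{z_2})^*\otimes(V_{z_1})^*$ be dual to
$\Rc(z_1/z_2)$, and let $W^*$ be the weights obtained from it. The module
$((V_z)^*)^\varpi$ is fundamental with highest weight $\omega$. It is therefore isomorphic
to $V_{z_0/z}$ for a constant $z_0$, by a map $v_\mu^*\mapsto k_\mu v_\mu$. The previous
paragraph then shows that $W^*(c,b,a,d|u)$ equals $W(a,b,c,d|u)$, up to the constant gauge
transformation given by the $k_\mu$.

Let $\mathrm{ev}:(V_z)^*\otimes V_z\to\C$ be the evaluation. Let $n(a,b)$ be the value of
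its twist on the path $b\to a\to b$. It is independent of $z$, and it is a unit of $\cO$
by Lemma \ref{conv}. With $\mathrm{ev}_2=\mathrm{ev}\,(1\otimes\mathrm{ev}\otimes1)$, the
definition of $\Rc^*$ reads
\[
\mathrm{ev}_2\,(\Rc^*\otimes1\otimes1)=\mathrm{ev}_2\,(1\otimes1\otimes\Rc).
\]
Twist this identity and apply it to the path $c\to b\to a\to d\to c$. We obtain
\[
W^*(c,b,a,d|u)\,n(a,d)\,n(d,c)=W(a,d,c,b|u)\,n(a,b)\,n(b,c).
\]
The discarded scalar factors cancel here, as one sees on the $1\times1$ blocks. Replace
$W^*$ by $W$, absorbing the constants $k_\mu$ into $n$. The gauge transformation
$f=n^{1/2}$ then makes $W$ symmetric. \qed

\begin{thebibliography}{99}\small

\bibitem{AO} Aganagic M., Okounkov A., Elliptic stable envelopes,
\emph{J. Amer. Math. Soc.} 34 (2021), 79--133.

\bibitem{BFKZ} Batchelor M.T., Fridkin V., Kuniba A., Zhou Y.K., Solutions of the
reflection equation for face and vertex models associated with
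$A_n^{(1)},B_n^{(1)},C_n^{(1)},D_n^{(1)}$ and $A_n^{(2)}$,
\emph{Phys. Lett. B} 376 (1996), 266--274, hep-th/9601051.

\bibitem{BGLT} Belavin V., Gepner D., Li J.-R., Tessler R., The 4-CB algebra and solvable
lattice models, arXiv:1909.02472.

\bibitem{BGR} Belavin V., Gepner D., Ramos Cabezas J., A large family of IRF solvable
lattice models based on WZW models, \emph{PoS} (ICHEP2022), 432.

\bibitem{DM} Dahiya K., Mukhin E., Intertwiners of representations of untwisted quantum
affine algebras and Yangians revisited, arXiv:2503.09845.

\bibitem{DJO} Date E., Jimbo M., Okado M., Crystal base and $q$-vertex operators,
\emph{Comm. Math. Phys.} 155 (1993), 47--69.

\bibitem{EV} Etingof P., Varchenko A., Exchange dynamical quantum groups,
\emph{Comm. Math. Phys.} 205 (1999), 19--52.

\bibitem{FR} Frenkel I.B., Reshetikhin N.Yu., Quantum affine algebras and holonomic
difference equations, \emph{Comm. Math. Phys.} 146 (1992), 1--60.

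\bibitem{Ji} Jimbo M., Quantum $R$ matrix for the generalized Toda system,
\emph{Comm. Math. Phys.} 102 (1986), 537--547.

\bibitem{JKOS} Jimbo M., Konno H., Odake S., Shiraishi J., Quasi-Hopf twistors for
elliptic quantum groups, \emph{Transform. Groups} 4 (1999), 303--327.

\bibitem{JMO} Jimbo M., Miwa T., Okado M., Solvable lattice models related to the vector
representation of classical simple Lie algebras, \emph{Comm. Math. Phys.} 116 (1988),
507--525.

\bibitem{KK} Kojima T., Konno H., The Drinfeld realization of the elliptic quantum group
$\mathcal B_{q,\la}(A_2^{(2)})$, \emph{J. Math. Phys.} 45 (2004), 3146--3179.

\bibitem{Ko} Konno H., Dynamical $R$ matrices of elliptic quantum groups and connection
matrices for the $q$-KZ equations, \emph{SIGMA} 2 (2006), 091, math/0612558.

\bibitem{Ku} Kuniba A., Exact solution of solid-on-solid models for twisted affine Lie
algebras $A^{(2)}_{2n-1}$ and $A^{(2)}_{2n}$, \emph{Nuclear Phys. B} 355 (1991), 801--821.

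\bibitem{KS} Kuniba A., Suzuki J., Exactly solvable $G_2^{(1)}$ solid-on-solid models,
\emph{Phys. Lett. A} 160 (1991), 216--222.

\bibitem{Mo} Moura A.A., Elliptic dynamical $R$-matrices from the monodromy of the
$q$-Knizhnik--Zamolodchikov equations for the standard representation of
$U_q(\mathfrak{sl}_{n+1})$, math/0112145.

\end{thebibliography}
\end{document}
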